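\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{Soliton Resolution and Resonance Rules in\\
Broer-Kaup Type Hydrodynamic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soliton resolution is proved for the Broer-Kaup type systems of Lee and Pashaev.
Every smooth solution on $t\ge0$ which is bounded on finite time intervals and has
a nonnegative integrable density splits into chiral solitons and a remainder
tending uniformly to zero. The outgoing solitons obey a selection rule, and
every finite train obeying it strictly is realized. For finite trains without
radiation, a collision is shown to be elastic unless a pair of solitons is in
resonance. Resolution is proved for the classical Broer-Kaup system as well.
\end{abstract}

\section{Introduction}

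A quantum potential of over-critical strength turns the derivative nonlinear
Schr\"odinger (DNLS) equation into two real diffusion equations running in
opposite directions of time. Lee and Pashaev \cite{LP} wrote this pair as a
family of hydrodynamic systems. They constructed its one and two soliton
solutions, and found that the solitons are chiral and can fuse or split.
A similar resonance occurs for the resonant NLS equation \cite{PL}, whose
hydrodynamic form is the classical Broer-Kaup system \cite{Broer,Kaup}.

Large explicit families of solutions are known for equations of this type:
determinant solutions \cite{SKMH}, resonant webs \cite{BK}, solutions obtained
by dressing \cite{NZ}, and multidimensional waves \cite{PR}. The same diffusion
pairs describe large deviations in growth and in heat transfer, where they have
been solved on a finite time interval for special boundary data \cite{KLD,BSM}.
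They also arise in mean field games, where the formation of a soliton has been
studied by approximate methods \cite{USG}. For the dispersive DNLS equation,
resolution of generic decaying data into solitons was proved by inverse
scattering \cite{JLPS}. We know of no such theorem in the resonant case, where
the Cauchy problem is ill-posed.

Here we determine the long time behaviour of all global solutions with
nonnegative density and finite particle number. We prove that the density
approaches uniformly a sum of the chiral solitons of \cite{LP} (Theorem 1). No
smallness, genericity, decay rate or spectral condition is needed. The proof
writes the density, in the Lagrangian mass variable, as the difference of
solutions of a backward and a forward linear diffusion equation, and shows that
both converge. We then find a selection rule for the outgoing solitons
(Theorem 2), treat the classical Broer-Kaup system (Theorem 3), show that the
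rule is sharp (Theorem 4), and extend the resonance condition of \cite{LP} to
any number of solitons (Theorem 5).

\section{Hydrodynamic Systems}

The family introduced in \cite{LP} is
\begin{equation}\label{LP}
\begin{aligned}
v_t&=\big[v_x+v^2-\nu(2\rho v+(2\alpha-1)\rho_x)
      -\nu^2(\alpha-\tfrac12)(\alpha-\tfrac32)\rho^2\big]_x,\\
\rho_t+\rho_{xx}&=[2\rho v-2\nu\alpha\rho^2]_x ,
\end{aligned}
\end{equation}
with real $\alpha$ and $\nu\ne0$. By the symmetry $(x,v,\nu)\to(-x,-v,-\nu)$ we
may take $\nu>0$. The substitution
\[
b=\nu\rho,\qquad a=(\alpha-\tfrac12)\nu\rho-v
\]
removes both parameters and gives the Levi system \cite{Levi,ASY}
\begin{equation}\label{ab}
a_t=(a_x-a^2-2ab)_x,\qquad b_t=-J_x,\qquad J=b_x+b^2+2ab .
\end{equation}
All results on (\ref{ab}) therefore hold for every $\alpha$.

\subsection{Chiral Soliton}

We label a soliton by an interval $(l,k)$ with $0<l<k$, and put $\sigma=k+l$,
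$\kappa=k-l$. With $s=x-\sigma t$ it is
\begin{equation}\label{sol}
a_{l,k}(s)=\sqrt{kl}\;\frac{\sqrt l+\sqrt k\,e^{\kappa s}}{\sqrt k+\sqrt l\,e^{\kappa s}},
\qquad
b_{l,k}(s)=\frac{\kappa^2}{\sigma+2\sqrt{kl}\,\cosh\kappa s}.
\end{equation}
In the notation of \cite{LP}, $\sigma$ is $\tilde v$ and $\kappa$ is $|k|$.
The profile is determined by
\begin{equation}\label{ode}
a'=ab=(a-l)(k-a),\qquad a(0)=\sqrt{kl},
\end{equation}
and satisfies $\int b_{l,k}\,ds=\ln(k/l)$ and $b_{l,k}\le\kappa$.

\subsection{Global Solutions}

By a \emph{global solution} we mean a smooth solution of (\ref{ab}) for
$x\in\mathbb R$, $t\ge0$, which is bounded on every strip $0\le t\le T$ and
satisfies
\[
b\ge0,\qquad 0<N=\int_{-\infty}^{\infty}b(x,0)\,dx<\infty .
\]
Nothing is assumed about the sign of $a$, its limits in $x$, or the size of the
solution as $t\to\infty$. Examples are given in Section 6. We use the standard
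maximum principles and interior estimates for linear parabolic equations
\cite{LSU}, with time reversed for backward equations.

Each equation in (\ref{ab}) is a heat equation whose source is the
$x$-derivative of a polynomial in $a,b$. By interior $L^p$ and Schauder
estimates, all derivatives of $a,b$ at a point are bounded in terms of
$\sup(|a|+|b|)$ over a fixed neighbourhood of that point.

For $\chi=\operatorname{sech}\varepsilon x$ with $0<\varepsilon<1$, on each strip
\[
\Big|\frac{d}{dt}\int b\chi\,dx\Big|
=\Big|\int b\,[(b+2a)\chi'-\chi'']\,dx\Big|
\le{\rm const}\cdot\varepsilon\int b\chi\,dx .
\]
Gronwall's inequality and the limit $\varepsilon\to0$ give $\int b\,dx=N$ for
all $t$. Then $b>0$ by the strong maximum principle. For $t>0$ the function $b$
and its $x$-derivatives vanish as $|x|\to\infty$, so the mass variable
\[
m(x,t)=\int_{-\infty}^x b\,dx'\in(0,N)
\]
satisfies $m_x=b$, $m_t=-J$. For $r=ae^{-m}$ and $z=e^m$ a direct calculation
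gives
\begin{equation}\label{rz}
r_t=r_{xx}-2ar_x,\qquad z_t+z_{xx}+2az_x=0 .
\end{equation}
The maximum principle for $r$ gives $|a|\le K$, with $K$ independent of time.
Since $1\le z\le e^N$, the interior gradient estimate for the second equation
then bounds $b=z_x/z$ uniformly. After a shift of time we may thus assume that
$a$, $b$ and all their derivatives are bounded on the whole half-plane.

\section{Lagrangian Representation}

\subsection{Pair of Diffusion Equations}

System (\ref{ab}) implies the momentum law
\[
(ab)_t=[ba_x-ab_x-2ab(a+b)]_x .
\]
We introduce the two potentials
\[
A=\int_{-\infty}^x ab\,dx',\qquad C=A+b,
\]
and take $(m,t)$ as independent variables. Then $\partial_x=b\,\partial_m$ and
$A_m=a$, and a point with fixed $m$ moves with velocity $J/b=b_m+b+2a$. The time
derivatives at fixed $m$ are
\begin{align*}
A_t&=ba_x-ab_x-2ab(a+b)+aJ=b^2(a_m-a),\\
b_t&=-b\,(J/b)_x=-b^2(b_m+b+2a)_m .
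\end{align*}
Hence
\begin{equation}\label{AC}
A_t=b^2(A_{mm}-A_m),\qquad C_t=-b^2(C_{mm}+C_m),\qquad b=C-A .
\end{equation}
In the variables $z=e^m$ and $y=e^{-m}$ the first order terms disappear:
\begin{equation}\label{AC2}
A_t=(bz)^2A_{zz},\qquad C_t=-(by)^2C_{yy}.
\end{equation}
Both potentials vanish at $m=0$, and at $m=N$ both equal the conserved momentum
$\int ab\,dx$. Since $A_m=a$ and $(b^2)_m=2b_x$ are bounded, the families
$A(\cdot,t)$ and $C(\cdot,t)$ are equicontinuous on $[0,N]$.

\subsection{Convergence}

The coefficients in (\ref{AC2}) depend on the unknown solution, but this does
not affect convergence. We use the fact that convex data produce solutions
monotone in time. It is familiar from the theory of option prices \cite{JT}, and
the short argument is included.

\begin{lemma}
Let $U(\zeta,t)$ be continuous on $[\zeta_0,\zeta_1]\times[0,\infty)$ and constant
on each lateral side, and let the family $U(\cdot,t)$ be equicontinuous. Suppose
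that for $\zeta_0<\zeta<\zeta_1$ it is smooth and solves
$U_t=\pm\gamma U_{\zeta\zeta}$, with a fixed sign and a smooth
$\gamma(\zeta,t)>0$. Then $U(\cdot,t)$ converges uniformly as $t\to\infty$.
\end{lemma}

\begin{proof}
It suffices to prove convergence at each interior point $\zeta_*$. Fix
$\varepsilon>0$. By equicontinuity there is a closed interval
$I\subset(\zeta_0,\zeta_1)$ containing $\zeta_*$, at each end of which the
oscillation of $U$ over all times is at most $\varepsilon$. Choose $T_n\to\infty$
such that $U(\cdot,T_n)$ converges uniformly. Put $t_n=0$ for the plus sign and
$t_n=T_n$ for the minus sign.

Smoothing a piecewise linear approximation, we find $\varphi$ with
$|U(\cdot,t_n)-\varphi|\le\varepsilon$ on $I$ for all large $n$. We can write
$\varphi=\varphi_1-\varphi_2$, where the $\varphi_i''$ are smooth, nonnegative and
supported in the interior of $I$.

Let $W_i$ solve the same linear equation on $I\times[0,T_n]$, with
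$W_i=\varphi_i$ at $t=t_n$ and on the lateral sides. This problem is uniformly
parabolic and all compatibility conditions hold, so $W_i$ is smooth up to the
boundary. The function $Y=\pm\partial_tW_i=\gamma\,\partial_\zeta^2W_i$ satisfies
\[
Y_t=\pm\gamma Y_{\zeta\zeta}+(\gamma_t/\gamma)Y .
\]
It vanishes on the lateral sides and is nonnegative at $t=t_n$, so $Y\ge0$. Thus
$W_i$ is monotone in $t$, and it stays between $\min\varphi_i$ and
$\max\varphi_i$. Consequently the total variation of $W=W_1-W_2$ on
$\{\zeta_*\}\times[0,T_n]$ is bounded independently of $n$.

By the maximum principle $|U-W|\le2\varepsilon$ on $I\times[0,T_n]$. Suppose that
the upper and lower limits of $U(\zeta_*,t)$ differ by more than $5\varepsilon$.
Then for large $n$ the function $W(\zeta_*,\cdot)$ changes by more than
$\varepsilon$ on each of arbitrarily many disjoint intervals. This contradicts
the bound on its variation.
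\end{proof}

Applying the Lemma to both equations (\ref{AC2}) we obtain, uniformly on $[0,N]$,
\begin{equation}\label{lim}
A\to A_\infty,\qquad C\to C_\infty,\qquad b\to b_\infty=C_\infty-A_\infty .
\end{equation}

\section{Soliton Resolution}

\subsection{Limit Profile}

The function $b_\infty$ is continuous and nonnegative, and it vanishes at $0$ and
$N$. Let $I_j=(m_j,m_j+N_j)$ be the components of the set $\{b_\infty>0\}$. On a
compact part of $I_j$ the density is bounded below for large $t$, so all
derivatives of $A$ and $C$ in $(m,t)$ are bounded there. By interpolation,
(\ref{lim}) holds there with all $m$-derivatives, and $A_t,C_t\to0$. From
(\ref{AC}),
\[
A_\infty''=A_\infty',\qquad C_\infty''=-C_\infty'\qquad\text{on }I_j .
\]
With $\mu=m-m_j$ and real constants $l_j,k_j$, this gives
\begin{equation}\label{prof}
A_\infty'=l_je^{\mu},\qquad C_\infty'=k_je^{-\mu},\qquad
b_\infty=(1-e^{-\mu})(k_j-l_je^{\mu}).
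\end{equation}
Since $b_\infty$ vanishes at $\mu=N_j$, we have $k_j=l_je^{N_j}$. Since it is
positive inside $I_j$, we have $l_j>0$. Chirality is therefore forced by the
positivity of the density. Moreover $k_j\le K$, so that $\kappa_j\le KN_j$ and
$\sum\kappa_j<\infty$.

\subsection{Soliton Train}

Define $x_j(t)$ by $m(x_j(t),t)=m_j+N_j/2$. Then
\[
x-x_j(t)=\int_{m_j+N_j/2}^{m}\frac{dm'}{b(m',t)} .
\]
On compact parts of $I_j$ this converges to the same integral with $b_\infty$,
which maps $I_j$ onto the whole line. In the limit $a=l_je^\mu$ and
$d\mu/dx=b_\infty$, and by (\ref{prof}) these are equations (\ref{ode}). Thus
$(a,b)(x_j(t)+s,t)$ converges locally uniformly, and hence with all
$s$-derivatives, to the soliton $(a_j,b_j)=(a_{l_j,k_j},b_{l_j,k_j})$. By
(\ref{prof}),
\[
\dot x_j=b_m+b+2a\to k_j+l_j .
\]
The integral of $1/b_\infty$ diverges at both ends of $I_j$, so
$|x_i-x_j|\to\infty$ for $i\neq j$.

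It remains to estimate $b$ on the whole line. Given $\varepsilon>0$, choose $n$
with $\sum_{j>n}\kappa_j<\varepsilon$, and $R$ with $b_j(\pm R)<\varepsilon/n$
for $j\le n$. For large $t$ the windows $|x-x_j(t)|\le R$, $j\le n$, are
disjoint. In the $j$-th window $b-b_j(x-x_j)\to0$, and the other solitons add up
to less than $2\varepsilon$. Outside the windows all solitons add up to less than
$2\varepsilon$. There also $b\le\varepsilon+o(1)$, because in the variable $m$ the
windows converge to intervals outside which $b_\infty\le\varepsilon$.

The same splitting works in $L^1$, with $n$ and $R$ chosen so that the windows
carry all of the soliton mass $\sum N_j$ up to $\varepsilon$. We have proved the
main result.

\begin{theorem}
For every global solution of (\ref{ab}) there are at most countably many
solitons $0<l_j<k_j$, possibly none, and curves $x_j(t)$ such that
\begin{equation}\label{res}
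\sup_x\Big|\,b(x,t)-\sum_j b_j(x-x_j(t))\Big|\to0\qquad(t\to\infty).
\end{equation}
Moreover $\dot x_j\to\sigma_j>0$, $|x_i-x_j|\to\infty$ for $i\ne j$, and
$(a,b)(x_j(t)+\cdot\,,t)\to(a_j,b_j)$ in $C^\infty_{\rm loc}$. The $L^1$ norm of the
difference in (\ref{res}) tends to
\[
N_{\rm rad}=N-\sum_j\ln(k_j/l_j)\ \ge0 .
\]
\end{theorem}

We call this family the \emph{outgoing train}. If $N_{\rm rad}=0$, we say that
there is no radiation.

\subsection{Selection Rule}

By the first equation (\ref{ab}) there is a function $h(x,t)$ with
\[
h_x=-a,\qquad h_t=-a_x+a^2+2ab .
\]
By Theorem 1 and (\ref{ode}), the derivative of $h(x_j(t),t)$ tends to the value
of $a^2+ab-\sigma_ja$ on the soliton, which is $-k_jl_j$. Since $|h_x|\le K$,
\begin{equation}\label{hj}
h(\sigma_jt,t)=-k_jl_j\,t+o(t).
\end{equation}
Now let $\bar h(t)$ be the mean of $h$ over an interval of length $L$ moving with
constant speed $q$. Then $\bar h'$ is the mean of $-a_x+a^2-qa+2ab$, so
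\[
\bar h'\ge-\frac{q^2}{4}-\frac{2K(1+N)}{L},
\]
while $|\bar h-h|\le KL$ on the interval. Fix $0<\theta<1$, take $L=\sqrt T$, and
move the interval from $(\theta\sigma_iT,\theta T)$ to $(\sigma_jT,T)$. Dividing by
$T\to\infty$ and using (\ref{hj}), we get
\begin{equation}\label{har}
\theta k_il_i-k_jl_j\ge-\frac{(\sigma_j-\theta\sigma_i)^2}{4(1-\theta)} .
\end{equation}
With $4kl=\sigma^2-\kappa^2$ this becomes
\[
\kappa_i^2\le\frac{\kappa_j^2}{\theta}+\frac{(\sigma_i-\sigma_j)^2}{1-\theta}.
\]
The infimum of the right side over $\theta$ is
$(\kappa_j+|\sigma_i-\sigma_j|)^2$. Exchanging $i$ and $j$, we obtain the
following rule.

\begin{theorem}
Any two solitons of an outgoing train satisfy
\begin{equation}\label{sel}
|\kappa_i-\kappa_j|\le|\sigma_i-\sigma_j|,\qquad\text{that is,}\qquad
(l_i-l_j)(k_i-k_j)\ge0 .
\end{equation}
In particular, solitons of equal velocity have equal shape.
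\end{theorem}

\subsection{Incoming Solitons}

Suppose that the solution exists and is bounded on the whole $(x,t)$ plane. The
Lemma covers both signs, so the proof of Theorem 1 applies also to $t\to-\infty$
and gives an \emph{incoming train}. Moving the averaging interval from
$(-\sigma_jT,-T)$ to $(-\theta\sigma_iT,-\theta T)$ gives (\ref{har}) again. Thus
the incoming train also obeys (\ref{sel}).

\section{Classical Broer-Kaup System}

Consider
\[
v_t=(v_x+v^2+2\nu\rho)_x,\qquad \rho_t+\rho_{xx}=(2\rho v)_x,\qquad \nu>0 .
\]
For $a=-v$ and $b=\nu\rho$ it reads
\begin{equation}\label{BK}
a_t=(a_x-a^2-2b)_x,\qquad b_t=-(b_x+2ab)_x .
\end{equation}
We define global solutions, $m$, $A$ and $C$ as before. Equations (\ref{rz}) now
hold for $r=a-m$ and $z=m$, which gives the same uniform bounds. The momentum law
is $(ab)_t=(ba_x-ab_x-2a^2b-b^2)_x$, the particle velocity is $b_m+2a$, and
(\ref{AC}) is replaced by
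\[
A_t=b^2(A_{mm}-1),\qquad C_t=-b^2(C_{mm}+1).
\]
The Lemma applies to $A-m^2/2$ and $C+m^2/2$. In place of (\ref{prof}) we get
\[
A_\infty'=l_j+\mu,\qquad C_\infty'=k_j-\mu,\qquad b_\infty=\mu(\kappa_j-\mu),
\]
with $N_j=\kappa_j$ and no restriction on the sign of $l_j$. The limit profile
solves $a'=b=(a-l_j)(k_j-a)$, its velocity is $\sigma_j$, and the amplitudes
$\kappa_j^2/4$ are summable. Finally $h_t=-a_x+a^2+2b$, which again gives
(\ref{hj}) and (\ref{har}). The rest of Section 4 is unchanged.

\begin{theorem}
For every global solution of (\ref{BK}) there are at most countably many
$\kappa_j>0$ with $\sum\kappa_j\le N$, and curves $x_j(t)$, such that
\[
\sup_x\Big|\,b(x,t)-\sum_j\frac{\kappa_j^2}{4}
\operatorname{sech}^2\frac{\kappa_j(x-x_j(t))}{2}\Big|\to0\qquad(t\to\infty).
\]
The curves separate, the velocities $\dot x_j$ tend to real limits $\sigma_j$,
and (\ref{sel}) holds.
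\end{theorem}

\section{B\"acklund Transformation and Soliton Trains}

\subsection{Hankel Determinants}

We return to (\ref{ab}) and recall its relation with the Volterra chain
\cite{Levi,ASY,AS}. Substitution shows that
\begin{equation}\label{BT}
(a,b)\mapsto(b-a_x/a,\ a)
\end{equation}
maps solutions to solutions. Let $f_t=f_{xx}$ and $D=-\partial_x$. For
$\epsilon=0,1$ put
\[
H_r^\epsilon=\det(D^{i+j+\epsilon}f)_{0\le i,j<r},\qquad H_0^\epsilon=1,\qquad
\tau_{2r-1}=H^0_r,\quad\tau_{2r}=H^1_r .
\]
The Jacobi identity for Wronskians gives
$\tau_{j+1}\tau_{j-2}=\tau_{j-1}D\tau_j-\tau_jD\tau_{j-1}$. Hence the functions
$u_j=D\ln(\tau_j/\tau_{j-1})$ satisfy $u_{j+1}=u_{j-1}+D\ln u_j$. The pair
$(u_1,u_0)=(Df/f,0)$ solves (\ref{ab}), and so does every pair $(u_{j+1},u_j)$.
For $j=2n$ this solution is
\begin{equation}\label{Han}
a=\frac{H^1_{n+1}H^0_n}{H^0_{n+1}H^1_n},\qquad
b=\frac{H^0_{n+1}H^1_{n-1}}{H^0_nH^1_n}=D\ln\frac{H^1_n}{H^0_n}.
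\end{equation}
The equations for (\ref{Han}) are rational identities in the derivatives $D^if$.
They therefore hold wherever the denominators in (\ref{Han}) are nonzero, even if
smaller determinants vanish.

\subsection{Examples}

Every smooth integrable $b_0>0$ with bounded $b_0'/b_0$ is the initial density of
a global solution. Indeed, let $u$ solve the Burgers equation $u_t=(u_x-u^2)_x$
with $u(x,0)=k\exp(-\int_{-\infty}^xb_0)$, $k>0$. Then $ke^{-N}\le u\le k$. Both
$u_x$ and $u_t$ solve the linearized equation, so the inequalities $u_x<0$ and
$|u_t|\le{\rm const}\,|u_x|$ persist. Two steps of (\ref{BT}) from $(u,0)$ give
the required solution $b=-u_x/u$, $a=-u-b-u_t/u_x$.

Radiation can occur. For $f(x,0)=2-\tanh x$ we have $|f_{xx}|\le2|f_x|$, so
$(a,b)=(u_2,u_1)$ is a global solution. It has $N=\ln3$ and
$\sup_xb=O(t^{-1/2})$, so its train is empty.

\subsection{Prescribed Train}

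Let a finite train obey (\ref{sel}) strictly, that is,
\begin{equation}\label{strict}
l_1<\dots<l_n,\qquad k_1<\dots<k_n,\qquad 0<l_j<k_j .
\end{equation}
Put $k_0=l_1$ and $l_{n+1}=k_n$. Let $4\delta$ be the least distance between
distinct numbers among $0$, $l_i$, $k_i$. Take any probability measure $\omega$
with compact support and a large constant $\Lambda$, and let $f$ solve the heat
equation with initial data
\begin{equation}\label{f0}
\mathbf 1_{x>0}\sum_{i=1}^{n+1}e^{-l_ix}+\mathbf 1_{x<0}\sum_{i=0}^{n}e^{-k_ix}
+\Lambda\,\omega .
\end{equation}
Below, $o(1)$ refers to $t\to\infty$ with $\Lambda$ fixed, uniformly in $x$.
Constants in $O(\cdot)$ do not depend on $x$, $\Lambda$ or $t\ge\Lambda$.

\medskip\noindent
1. \emph{Heat flow.} Put $\xi=x/2t$, $G=(4\pi t)^{-1/2}e^{-t\xi^2}$ and
$e_\lambda=e^{-\lambda x+\lambda^2t}$. The data $\mathbf 1_{\pm x>0}\,e^{-\lambda x}$
evolve into
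\[
F^\pm_\lambda=G\int_0^\infty e^{\pm(\xi-\lambda)y-y^2/4t}\,dy .
\]
We have $F^+_\lambda+F^-_\lambda=e_\lambda=\sqrt{4\pi t}\,Ge^{t(\xi-\lambda)^2}$ and
$DF_\lambda^\pm=\lambda F^\pm_\lambda\mp G$. With $d=\pm(\xi-\lambda)$, it follows that
\begin{equation}\label{F}
\begin{gathered}
F^\pm_\lambda\le G/\delta\quad(d\le-\delta),\qquad
F^\pm_\lambda=e_\lambda(1+o(1))\quad(d\ge\delta),\\
F^\pm_\lambda\le\sqrt{4\pi t}\,G\,e^{t\max(d,0)^2}\quad(\text{all }d).
\end{gathered}
\end{equation}
Let $\hat\omega(\xi)=\int e^{\xi y}d\omega(y)$. For a fixed polynomial $q$ there is
a constant $c$ such that
\begin{equation}\label{qD}
q(D)f=\sum_iq(l_i)F^+_{l_i}+\sum_iq(k_i)F^-_{k_i}
+G\,[\Lambda q(\xi)\hat\omega(\xi)+O(e^{c|\xi|})].
\end{equation}

\medskip\noindent
2. \emph{Change of basis.} Fix $r\in\{n-1,n,n+1\}$, $r\ge1$. For $1\le j\le r$ put
$j'=j+n-r$ and
\[
p_j(\lambda)=\prod_{1\le i<j}(\lambda-l_i)\prod_{j'<i\le n}(k_i-\lambda),\qquad
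g_j=p_j(D)f .
\]
The polynomial $p_j$ has degree $r-1$. By (\ref{strict}) it is positive at $l_j$,
at $k_{j'}$, and on the interval $Z_j=[k_{j'}-\delta,\,l_j+\delta]$. This interval
is empty when $l_j<k_{j'}$. The matrix $(p_j(l_i))_{i,j\le r}$ is triangular with
positive diagonal, so the coefficient matrix of the $p_j$ has positive
determinant. Hence $H_r^\epsilon$ is a positive constant multiple of
$\det(D^{i-1+\epsilon}g_j)_{i,j\le r}$, with the same constant for both values of
$\epsilon$.

\medskip\noindent
3. \emph{Leading terms.} Place the weights
\[
p_j(l_j)F^+_{l_j},\qquad p_j(k_{j'})F^-_{k_{j'}},\qquad
\Lambda p_j(\xi)\hat\omega(\xi)G\,\mathbf 1_{\xi\in Z_j}
\]
at the points $l_j$, $k_{j'}$ and $\xi$ respectively. Write the resulting measure
as $w_j\pi_j$, where $w_j>0$ and $\pi_j$ is a probability measure. All $\pi_j$ are
supported in a fixed compact part of $(0,\infty)$. We claim that for
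$0\le s\le n+1$
\begin{equation}\label{mom}
\frac{D^sg_j}{w_j}=\int\lambda^s\,d\pi_j+O(1/\Lambda)+o(1),
\end{equation}
and that the term $O(1/\Lambda)$ is absent if $Z_j$ is empty.

To see this, take $q=\lambda^sp_j$ in (\ref{qD}). The terms with $l_i$, $i<j$, and
with $k_i$, $i>j'$, vanish. By (\ref{F}), a term $F^+_{l_i}$ with $i>j$ is $O(G)$
for $\xi\le l_j+\delta$, and is $o(F^+_{l_j})$ otherwise. The terms $F^-_{k_i}$
with $i<j'$ are symmetric. If $\xi\in Z_j$, then $G=O(w_j/\Lambda)$. If
$\xi\notin Z_j$, then $\xi>l_j+\delta$ or $\xi<k_{j'}-\delta$, and (\ref{F}) gives
$Ge^{c|\xi|}=o(w_j)$ for every $c$. This proves (\ref{mom}).

With $\Delta=\prod_{i<j}(\lambda_j-\lambda_i)$ we conclude that
\begin{equation}\label{det}
\frac{\det(D^{i-1+\epsilon}g_j)}{w_1\cdots w_r}
=\int\Delta\,(\lambda_1\cdots\lambda_r)^\epsilon\,d\pi_1\cdots d\pi_r
+O(1/\Lambda)+o(1).
\end{equation}

\medskip\noindent
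4. \emph{Positivity.} Let $i<j$. Then $l_i<l_j$, $l_i<k_{j'}$ and $k_{i'}<k_{j'}$.
So $\lambda_j-\lambda_i\ge\delta$ on the support of $\pi_i\times\pi_j$, unless
$\lambda_i=k_{i'}\ge l_j=\lambda_j$. In this exceptional case
$l_i<l_j\le k_{i'}<k_{j'}$, so $Z_i$ and $Z_j$ are empty.

When $Z_j$ is empty, (\ref{F}) shows that $\pi_j$ concentrates at $l_j$ if $\xi$
exceeds the midpoint $(l_j+k_{j'})/2$ by a fixed amount, and at $k_{j'}$ if $\xi$
is below it by a fixed amount. The midpoint for $i$ is smaller than that for $j$.
Hence the exceptional case has probability $o(1)$.

The integral in (\ref{det}) therefore lies between two positive constants
independent of $\Lambda$, up to $o(1)$. Choose $\Lambda$ large and then $T$ large.
For $t\ge T$, both $H^0_r$ and $H^1_r$ are positive and comparable with
$w_1\cdots w_r$, for each of the three values of $r$. By (\ref{Han}), $a$ is
bounded and $b>0$. By (\ref{mom}), $DH_n^\epsilon/H_n^\epsilon$ is bounded, so $b$
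is bounded. Finally $b=D\ln Q$, where $Q=H^1_n/H^0_n$ lies between positive
constants, so $b$ is integrable. Thus (\ref{Han}) is a global solution on
$t\ge T$.

\medskip\noindent
5. \emph{Asymptotics.} For $r=n$ all $Z_j$ are empty, and the midpoints
$\sigma_j/2$ are distinct. Away from them all $\pi_j$ are point masses up to
$o(1)$. Near $\xi=\sigma_j/2$ we have, with probability $1-o(1)$, $\lambda_i=l_i$
for $i<j$ and $\lambda_i=k_i$ for $i>j$. The ratio of the two weights of $\pi_j$
there is asymptotic to a positive multiple of
$e_{k_j}/e_{l_j}=e^{-\kappa_j(x-\sigma_jt)}$. So (\ref{det}) gives, with constants
$\beta_j>0$,
\[
Q=\prod_{j=1}^n\frac{l_j+k_j\beta_je^{-\kappa_j(x-\sigma_jt)}}
{1+\beta_je^{-\kappa_j(x-\sigma_jt)}}+o(1).
\]
The $j$-th factor is a translate of $k_jl_j/a_j$, and $D\ln(1/a_j)=b_j$. It follows
that $N=\sum\ln(k_j/l_j)$. Since $b_x$ is bounded, interpolation shows that $b$
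approaches the sum of these $n$ solitons uniformly.

\begin{theorem}
Every finite train satisfying (\ref{strict}) is the outgoing train of a global
solution without radiation. Such a solution is given, after a shift of time, by
(\ref{Han}) and (\ref{f0}), with an arbitrary compactly supported probability
measure $\omega$ and any sufficiently large $\Lambda$.
\end{theorem}

\section{Integrals of Motion and Resonance}

\subsection{Higher Integrals}

The Miura map $V=a+b$, $P=b_x+ab$ of \cite{LP} takes (\ref{ab}) to
\[
V_t=(V_x-V^2-2P)_x,\qquad P_t=-(P_x+2VP)_x .
\]
We generate conserved densities in the usual way. Let
$M=\sum_{p\ge1}M_p\lambda^{-p}$ be the unique formal solution of
\begin{equation}\label{Ric}
M_x+M^2+(V-\lambda)M+P=0 ,
\end{equation}
so that $M_1=P$ and $M_{p+1}=(M_p)_x+VM_p+\sum_{i+j=p}M_iM_j$. Put
$X=M_t+[(\lambda+V)M-P]_x$. Differentiating (\ref{Ric}) we find
\[
(\partial_x+2M+V-\lambda)X
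=M\,[(V_x-V^2-2P)_x-V_t]-[P_t+(P_x+2VP)_x]=0 .
\]
A nonzero formal series cannot satisfy this equation, because its leading term is
multiplied by $-\lambda$. Hence $X=0$, that is,
\[
(M_p)_t+(M_{p+1}+VM_p)_x=0 .
\]

Now let the solution be bounded on the whole plane. Every monomial of $M_p$
contains $b$ or a derivative of $b$. Also $b$ solves a linear parabolic equation
whose coefficients are bounded with all derivatives. Interior estimates give
\begin{equation}\label{L1}
|M_p(x,t)|\le c_p\int_{t-1}^{t+1}\!\!\int_{x-1}^{x+1}b\,dx'dt' .
\end{equation}
So $\int M_p\,dx$ is finite. It is conserved, since the flux vanishes at infinity.

On a soliton put $u=kl/a$. Then $u'=-bu$ and $P=bu$, and $M=bu/(\lambda-u)$ solves
(\ref{Ric}). Thus
\[
\int M_p\,dx=\int bu^p\,dx=\int_l^k\lambda^{p-1}d\lambda .
\]

\subsection{Resonance Rule}

Suppose that there is no radiation as $t\to\pm\infty$. By (\ref{L1}), the region
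outside the windows of Section 4.2 contributes arbitrarily little to
$\int M_p\,dx$ when $n$, $R$ and then $|t|$ are large. Inside the windows the
solution converges with all derivatives. Therefore
\[
\sum_{\rm in}\int_{l_j}^{k_j}\lambda^{p-1}d\lambda=\int M_p\,dx
=\sum_{\rm out}\int_{l_j}^{k_j}\lambda^{p-1}d\lambda,\qquad p=1,2,\dots
\]
All intervals lie in $[0,K]$ and have finite total length, so these moments
determine the sum of their indicator functions.

For finite trains we differentiate this sum, and see that
$\sum_j(\delta_{l_j}-\delta_{k_j})$ is the same measure before and after the
collision. Cancellation in it occurs only if $k_i=l_j$ for two solitons of one
train. If there is no cancellation in either train, the $l_j$ agree with
multiplicity, and so do the $k_j$. By (\ref{sel}) they are paired in increasing
order, so the trains coincide. Finally, $k_i=l_j$ is equivalent to
$\sigma_j-\sigma_i=\kappa_i+\kappa_j$. This gives our last result.

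\begin{theorem}
Let a smooth solution of (\ref{ab}) be bounded on the whole plane, with $b\ge0$
and $0<N<\infty$, and let it have no incoming or outgoing radiation. Then
\[
\sum_{\rm in}\mathbf 1_{(l_j,k_j)}=\sum_{\rm out}\mathbf 1_{(l_j,k_j)}
\qquad\text{almost everywhere.}
\]
If both trains are finite, they consist of the same solitons unless one of them
contains a pair with
\begin{equation}\label{rc}
|\sigma_i-\sigma_j|=\kappa_i+\kappa_j .
\end{equation}
\end{theorem}

Condition (\ref{rc}) is the one found in \cite{LP} for the fusion of two solitons
into one.

\section{Conclusions}

In the mass variable, the resonant Broer-Kaup type systems reduce to a forward and
a backward diffusion equation, whose solutions converge whatever the diffusion
coefficient is. This gives resolution into chiral solitons for every global
solution and every $\alpha$. The outgoing solitons obey the sharp selection rule
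(\ref{sel}). Without radiation, every inelastic collision of finitely many
solitons involves a resonant pair. We have not determined which infinite trains,
or which trains with equality in (\ref{sel}), are realized.

\end{document}
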